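# Degeneracy of entire curves and positivity along directed structures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Demailly proved that the entire curves of a projective directed manifold $(X,V)$ lie in a proper subvariety if a twisted canonical sheaf is big on every dominant subvariety $(Z,W)$ of the Semple tower. We show that positivity in the directions of $W$ is enough. The new condition is stable under products and holds for all Kobayashi hyperbolic manifolds. Outside one subvariety, it gives a uniform growth estimate, the big Picard theorem and a genus bound. Under Demailly's original condition we also prove a Bloch principle: every affine open subset of $X$ is Kobayashi hyperbolic modulo one fixed proper subvariety.

## 0. Introduction

Let $(X,V)$ be a projective directed manifold. Thus $X$ is a connected complex projective manifold, and $V\subset T_X$ is an irreducible closed analytic subset whose fibres are vector spaces. A *$V$-curve* is a nonconstant holomorphic map from a connected Riemann surface to $X$ with derivative in $V$. We write $\operatorname{ECL}(X,V)$ for the Zariski closure of the union of all $V$-curves defined on $\mathbb C$. The Green–Griffiths–Lang conjecture [GG79, Lan86] predicts that $\operatorname{ECL}(X,T_X)\ne X$ when $K_X$ is big.

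An irreducible subvariety $Z$ of the Semple bundle $X_k$ inherits a directed structure $W$. We call $Z$ *dominant* if it projects onto $X$, and *admissible* if it does not lie over $\operatorname{Sing}V$ and $W$ is not vertical over $X$. Demailly calls $(X,V)$ *strongly of general type* if $K_V$ is big on some modification of $X$, and if, for each dominant admissible $Z\subsetneq X_k$, some $K_W\otimes\mathcal O_{X_k}(p)$ with $p\ge0$ is big on a modification of $Z$. (His definition also imposes this on certain non-admissible $Z$, which we shall not need.)

**0.1. Theorem** ([Dem15, Theorem 0.15]). *If $(X,V)$ is strongly of general type, then $\operatorname{ECL}(X,V)\neq X$.*

The version in [Dem20] allows $Z$ to be replaced by a stage of its own Semple tower. The hypothesis fails for products of curves and for compact quotients of the bidisc, although these are hyperbolic; see [Dem15, Example 3.2] and [DR15]. Guo, Hou and Xie [GHX26a, GHX26b] have recently proved the conjecture for surfaces by a different method, which is specific to dimension two.

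Bigness asks for positivity in all directions of $Z$, whereas curves only see the directions of $W$. We call a class *big along $W$* if it has a representative, possibly singular and not necessarily of type $(1,1)$, which dominates a Kähler form on $W$-curves. Precise definitions are in Section 2.

**0.2. Definition.** *An admissible $(Z,W)$ is of general type along $W$ if its canonical sheaf, twisted by tautological bundles, is big along $W$ on some model. We call $(X,V)$ jet-positive if this holds for every dominant admissible $Z$.*

Strongly of general type implies jet-positive (Corollary 2.5). Fix an ample line bundle $A$ and a Kähler form $\omega\in c_1(A)$. For $f$ holomorphic on a neighbourhood of $\{1\le |z|<R\}$, put
$$T_f(r)=\int_1^r\frac{dt}{t}\int_{1<|z|<t}f^*\omega .$$

**0.3. Theorem.** *Let $(X,V)$ be jet-positive. There are an algebraic subset $Y\subsetneq X$ and a constant $C$ such that every $V$-curve $f$ on $\{1\le|z|<R\}$ not contained in $Y$ satisfies*
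$$T_f(r)\le C\log\frac1{R-r}+O(1)\quad(R<\infty),\qquad T_f(r)=O(\log r)\quad(R=\infty).$$
*In particular:*

*(a) $\operatorname{ECL}(X,V)\subset Y$;*

*(b) a $V$-curve on a punctured disc, not contained in $Y$, extends across the puncture;*

*(c) a compact $V$-curve $f$ of genus $g$, not contained in $Y$, satisfies $\deg f^*A\le C(2g-2)$.*

Our second result strengthens the conclusion of Theorem 0.1 from single curves to families of discs. Rational curves are allowed in $X$.

**0.4. Theorem.** *Let $(X,V)$ be strongly of general type. There is an algebraic subset $Y\subsetneq X$ such that every affine Zariski open set $U\subset X$ is Kobayashi hyperbolic modulo $Y$ in the directed sense. That is, for each compact set $Q\subset U\smallsetminus Y$, the derivatives $f'(0)$ of all $V$-curves $f:\mathbb D\to U$ with $f(0)\in Q$ are uniformly bounded.*

With the weaker hypothesis, the sufficient criterion for hyperbolicity in [Dem15, Theorem 0.17] becomes an equivalence. The necessity rests on the recent curvature theorem of [MU26].

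**0.5. Theorem.** *Let $V$ be a subbundle of $T_X$. Then $(X,V)$ is Kobayashi hyperbolic if and only if every admissible $(Z,W)$ is of general type along $W$.*

The induction on the rank of $W$ and the existence theorem for jet differentials are Demailly's. The proof of Theorem 0.3 combines them with Ahlfors' length–area method and McQuillan's tautological inequality [McQ98]. The use of forms positive along $W$ follows Sullivan [Sul76], and Example 2.7 uses Bott's vanishing as in [Bru99]. A related numerical criterion for hyperbolicity is given in [DNV26]. For a single global negatively curved metric, conclusions like (b) and (c) are known from [Dem95] and [DLSZ19]. Theorem 0.4 is in the tradition of Bloch and Cartan; the closest earlier work is Yamanoi's [Yam23] on subvarieties of semi-abelian varieties. Our proof separates scales to produce a limiting differential equation, and then uses a pigeonhole argument on clusters of zeros.

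Two stronger statements are not proved here. We do not show that every manifold of general type is jet-positive, which would give the full conjecture. Nor do we obtain Theorem 0.4 for $U=X$; see Remark 5.1.

## 1. Semple bundles and induced directed structures

Recall that $(X_0,V_0)=(X,V)$, that $X_{k+1}=P(V_k)$ is the bundle of lines, and that $V_{k+1}$ consists of the tangent vectors which project into $\mathcal O_{X_{k+1}}(-1)$. Over $\operatorname{Sing}V$ one takes closures in the smooth tower $X_k^a$ of $(X,T_X)$. Some positive combination of the pull-backs of the $\mathcal O_{X_j^a}(1)$, $1\le j\le k$, is relatively ample for $X_k^a\to X$ [Dem95]. All projections to $X$ are denoted by $\pi$.

The induced structure $W$ on $Z\subset X_k$ is the closure of $T_Z\cap V_k$, taken over a Zariski open set where this is a vector bundle. For admissible $Z$, let $Z_\ell\subset X_{k+\ell}$ be the closure of the $\ell$-th Semple bundle of $(Z,W)$. These *prolongations* are again admissible.

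A *differential point* of $(X,V)$ is a point $x$ of $X\smallsetminus\operatorname{Sing}V$ with values in a differential field $\mathbb K$ over $\mathbb C$, such that $x'\in V$ and $x'\ne0$. Its lifts $x_{[k]}\in X_k(\mathbb K)$ are defined by $x_{[k+1]}=[x_{[k]}']$. A $V$-curve not contained in $\operatorname{Sing}V$ gives such a point over a field of meromorphic germs. Other differential fields will appear in Section 5.

**1.1. Lemma.** *Fix an ultrafilter on a set of differential points. Let $S_k\subset X_k$ be the smallest algebraic subset containing $x_{[k]}$ for almost all $x$. Then $S_k$ is irreducible and admissible, and $S_{k+\ell}=(S_k)_\ell$ for all $\ell$ once $k$ is large.*

*Proof.* The set $S_k$ exists by noetherianity. By the ultrafilter property it is irreducible, and almost all $x_{[k]}$ avoid any given proper algebraic subset of it. Minimality shows that $S_{k+1}$ projects onto $S_k$.

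Let $W_k$ be the induced structure on $S_k$, and $r_k$ its rank. For almost all $x$, the vector $x'_{[k]}$ lies in $W_k$ and projects to $x'\ne0$. Hence $S_k$ is admissible and $S_{k+1}\subset(S_k)_1$. At a general point, $W_{k+1}$ maps to a line, with kernel tangent to the fibre of $S_{k+1}\to S_k$. Therefore
$$r_{k+1}\le 1+\dim S_{k+1}-\dim S_k\le r_k .$$
The ranks are eventually constant, and equality on the right means that $S_{k+1}=(S_k)_1$. ∎

**1.2. Proposition.** *Let $\mathcal Z$ be a set of admissible subvarieties. For each $Z\subset X_k$ in $\mathcal Z$, choose a proper algebraic subset $\Sigma_Z$ of some prolongation $Z_\ell$. Call $x$ regular for $Z$ if $x_{[k+\ell]}\in Z_\ell\smallsetminus\Sigma_Z$. Then there are finitely many $Z^i\in\mathcal Z$, and finitely many admissible $S^j\notin\mathcal Z$, such that every differential point is regular for some $Z^i$ or has a lift in some $S^j$.*

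*Proof.* Otherwise there is an ultrafilter for which each single one of these conditions fails almost everywhere. Apply Lemma 1.1 with $k$ large. If $S_k\in\mathcal Z$, almost all points are regular for $S_k$. If $S_k\notin\mathcal Z$, almost all points have a lift in $S_k$. Both cases are contradictory. ∎

## 2. Positivity along a directed structure

We write line bundles additively and put $dd^c=\frac{i}{2\pi}\partial\bar\partial$. A *model* of an admissible $Z$ is a projective manifold $M$ with a birational morphism to some $Z_\ell$. Its directed structure is still denoted by $W$. The sheaf $K_W$ consists of the sections of $\det W^*$ which are locally bounded for a smooth metric on $T_M$ [Dem15, Definition 1.1].

Let $N$ be a projective manifold and $\psi:M\to P(T_N)$ a morphism, with projection $\psi_0:M\to N$. Suppose that $d\psi_0(W_y)$ is the line $\psi(y)$ for general $y$. We then call $\psi^*\mathcal O(1)$ a *tautological bundle*. The pull-backs of the $\mathcal O_{X_j}(1)$ are examples. A *tautological class* is a nonnegative rational combination of tautological bundles.

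**2.1. Definition.** *A class $\alpha\in H^2(M,\mathbb R)$ is semipositive along $W$ if there are a smooth closed real $2$-form $\theta\in\alpha$, an algebraic subset $E\subsetneq M$ and a quasi-plurisubharmonic function $\varphi$, locally bounded off $E$, such that*
$$g^*\theta+dd^c(\varphi\circ g)\ge0$$
*for every $W$-curve $g$ not contained in $E$. It is big along $W$ if $\alpha-H$ is semipositive along $W$ for some ample $\mathbb Q$-divisor $H$.*

Semipositive classes form a convex cone. This cone contains the effective divisors and is preserved by pull-back under surjective morphisms of directed manifolds. In particular, big classes are big along $W$.

**2.2. Definition.** *An admissible $(Z,W)$ is of general type along $W$ if, on some model, $K+\tau$ is big along $W$ for an invertible subsheaf $K\subset K_W$ and a tautological class $\tau$.*

We use Demailly's existence theorem in the following form.

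**2.3. Theorem** ([Dem11, Corollaries 2.38 and 3.4], [Dem15, (0.13)]). *Let $(M,W)$ be a projective directed manifold, $K\subset K_W$ an invertible subsheaf, and $F$ a $\mathbb Q$-line bundle such that $K+F$ is big. Then, for some positive integers $\ell,m,q$, the bundle $\mathcal O_{M_\ell}(m)+qF$ has a nonzero locally bounded section on the Semple bundle $M_\ell$.*

Such a section is holomorphic on any resolution of $M_\ell$.

**2.4. Proposition.** *The following are equivalent for an admissible $Z$.*

*(i) $(Z,W)$ is of general type along $W$.*

*(ii) On some model, $\tau-\pi^*A$ is semipositive along $W$ for a tautological class $\tau$.*

*(iii) On some model, a tautological class is big along $W$.*

*If the class in Definition 2.2 is big in the usual sense, then $\tau-\pi^*A$ in (ii) can be taken $\mathbb Q$-linearly equivalent to an effective divisor.*

*Proof.* Assume (i), with $K+\tau-H$ semipositive along $W$. Apply Theorem 2.3 to $F=H/2-K$. On a model dominating $M_\ell$, the class $\frac mq\mathcal O_{M_\ell}(1)+H/2-K$ is effective. Adding the two classes shows that
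$$\tau+\tfrac mq\mathcal O_{M_\ell}(1)-H/2$$
is semipositive along $W$. Since $H/2-\varepsilon\pi^*A$ is ample on $M$ for small $\varepsilon>0$, we obtain (ii). If $K+\tau-H$ is effective, so is every class in this argument.

Assume (ii). The relatively ample class of Section 1 gives a tautological class $\tau'$ with $\pi^*A+\tau'$ big. Then $\tau+\tau'$ is big along $W$. Finally, (iii) implies (i): add a large multiple of the given class to any invertible $K\subset K_W$. ∎

**2.5. Corollary.** *If $(X,V)$ is strongly of general type, every dominant admissible $Z$ satisfies 2.4(ii) with $\tau-\pi^*A$ effective. In particular, $(X,V)$ is jet-positive.*

*Proof.* On a log resolution, the pull-back of Demailly's canonical sheaf is an invertible subsheaf of the new canonical sheaf [Dem15, (1.3)]. Proposition 2.4 therefore applies to $Z=X$ and to $Z\subsetneq X_k$. Property (ii) passes to prolongations by pull-back, which covers $Z=X_k$. ∎

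**2.6. Proposition.** *Let $\Phi_i:(X,V)\to(X^i,V^i)$ be finitely many surjective morphisms to jet-positive directed manifolds. If $X\to\prod X^i$ is generically finite onto its image, then $(X,V)$ is jet-positive. In particular, jet-positivity passes to products and to generically finite covers.*

*Proof.* Let $Z$ be dominant and admissible, and let $w$ be a rational function on $Z$ which is nonconstant along $W$. The field $\mathbb K=\bigcup_\ell\mathbb C(Z_\ell)$, with the derivation $d/dw$, gives a differential point $x$ whose lifts are the generic points of the $Z_\ell$. Choose $A_i$ ample on $X^i$.

If $\Phi_i(x)'=0$, then $\Phi_i\circ\pi$ is constant on $W$-curves. So $-\pi^*\Phi_i^*A_i$ is semipositive along $W$, and we put $\tau_i=0$.

Otherwise apply Lemma 1.1 to the single point $\Phi_i(x)$. Its high lifts are the generic points of the prolongations of a dominant admissible subvariety. Choose a model $M^i$ of that subvariety and a class $\tau_i$ as in 2.4(ii).

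Since $\mathbb C(M^i)\subset\mathbb K$, some model of $Z$ maps onto all the $M^i$ by directed morphisms, and the $\tau_i$ pull back to tautological classes. On this model $\sum\tau_i-\pi^*\sum\Phi_i^*A_i$ is semipositive along $W$. As $\sum\Phi_i^*A_i$ is big and $Z$ is dominant, 2.4(ii) follows. ∎

**2.7. Example: smooth subfoliations.** Let $F\subset V$ be integrable subbundles of $T_X$ with $K_V$ big, and let $Z=P(F)\subset X_1$. Extend the Bott connection on $\det(V/F)$ along $F$ to a smooth connection. The real part of its Chern form vanishes on the leaves of $F$. If $s=\operatorname{rank}F$, then
$$K_W+(s-1+\varepsilon)\mathcal O_{X_1}(1)=\bigl(\pi^*K_V+\varepsilon\mathcal O_{X_1}(1)\bigr)+\pi^*\det(V/F)$$
is big along $W$ for small $\varepsilon>0$. Thus $Z$ never obstructs jet-positivity, whether or not $K_F$ is big. This covers the foliations which violate Demailly's condition on products and on quotients of the bidisc.

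## 3. Growth of curves and algebraic degeneracy

Let $Z$ be of general type along $W$. Choose a model $M\to Z_{\ell-1}$, a tautological class $\tau=\sum p_i\tau_i$ and an ample $H$, with $\tau-H$ semipositive along $W$. Let $\theta,\varphi,E$ be as in Definition 2.1, and let $\psi_{i,0}:M\to N_i$ be the morphism attached to $\tau_i$.

There is a proper algebraic subset $\Sigma_Z\subset Z_\ell$ with the following property. Every regular curve $f$ lifts to a $W$-curve $g$ in $M$, which is not contained in $E$ and for which no $\psi_{i,0}\circ g$ is constant.

**3.1. Proposition.** *The growth estimates of Theorem 0.3 hold for all curves regular for $Z$, with $C$ independent of the curve.*

*Proof.* Take a Kähler form $\omega_M\in c_1(H)$, and give $\tau_i$ the metric induced by a hermitian metric on $N_i$. Then $\theta=c_1(\tau)-\omega_M+d\beta$ for a smooth $1$-form $\beta$. For a $2$-form $\eta$ on $M$ put
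$$T_\eta(r)=\int_1^r\frac{dt}t\int_{1<|z|<t}g^*\eta .$$
Let $T=T_{\omega_M}$, and let $a(r)=rT'(r)$ be the area. Put $\lambda=1+\log r$. Constants $C$ are independent of $g$, while those in $O(\lambda)$ may depend on it.

Since $\varphi$ is bounded above, Jensen's formula gives $T_\theta\ge-O(\lambda)$. That is,
$$T\le T_{c_1(\tau)}+T_{d\beta}+O(\lambda).\tag{3.1.1}$$

The derivative of $h_i=\psi_{i,0}\circ g$ is a nonzero holomorphic section of $g^*\tau_i^{-1}$, and $\|h_i'\|\le C\|g'\|$. Hence $g^*c_1(\tau_i)\le dd^c\log\|h_i'\|^2$. Jensen's formula and concavity of the logarithm give
$$T_{c_1(\tau)}\le C\log^+a'+O(\lambda).\tag{3.1.2}$$

The length $L(t)$ of $g$ on $|z|=t$ satisfies $L(t)^2\le C\,t\,a'(t)$. With $b(t)=\log(r/t)+1/(1+a(r))$, we get
$$L(t)\le\varepsilon\, t\,a'(t)\,b(t)+\frac{C}{\varepsilon\, b(t)} .$$
Integrate against $dt/t$ on $[1,r]$. The first term contributes at most $\varepsilon(T+1)$. By Stokes' formula and a small fixed choice of $\varepsilon$,
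$$T_{d\beta}\le \tfrac12T+C\log(1+a)+O(\lambda).\tag{3.1.3}$$

Put $w(r)=1+1/(R-r)$, with $w=1$ if $R=\infty$. An increasing $C^1$ function $u\ge1$ satisfies $u'\le wu^2$ outside a set of finite measure for $w\,dr$. Apply this to $1+T$ and to $1+a$. Outside such a set, (3.1.1)–(3.1.3) yield
$$T\le C\log w+C\log(1+T)+O(\lambda),$$
and the term $\log(1+T)$ can be absorbed.

For $r$ close to $R<\infty$, the interval $(r,(r+R)/2)$ contains a non-exceptional radius. The same holds for $(r,r+1)$ when $R=\infty$ and $r$ is large. As $T$ is increasing, the exceptional set can be removed. Finally, $T_f\le CT$. ∎

**3.2. Theorem.** *For every $(X,V)$, the growth estimates and assertions (a)–(c) of Theorem 0.3 hold with*
$$Y=\operatorname{Sing}V\cup\pi(S^1)\cup\dots\cup\pi(S^m),$$
*for finitely many admissible $S^j$, none of which is of general type along its induced structure.*

If $(X,V)$ is jet-positive, no $S^j$ is dominant. Thus Theorem 3.2 contains Theorem 0.3.

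*Proof.* Apply Proposition 1.2 to the set of all $Z$ which are of general type along $W$. Proposition 3.1 gives the growth estimates, with $C$ the largest of finitely many constants.

When $R=\infty$, the estimate says that $f$ has finite area near $\infty$, so $f$ extends there. This is (b). If $f$ is an entire curve, $f\circ\exp$ has infinite area, which gives (a).

In (c) we have $g\ge2$ by (a). Up to $dd^c$ of a smooth function, $f^*\omega$ is $\deg f^*A/(2g-2)$ times the form which lifts to $dd^c\log(1-|z|^2)^{-2}$ on the universal covering disc. The lifted curve therefore has characteristic
$$\frac{\deg f^*A}{2g-2}\log\frac1{1-r}+O(1).$$
Rescale the disc and apply the first growth estimate. ∎

**3.3. Example.** Jet-positivity is not necessary for (a) alone. On $\mathbb P^1\times\mathbb P^1$, consider the foliation $dw=w\,dh$ with $h=x+1/x+1/(x-1)$. Apart from five lines, its leaves are the graphs $w=ce^{h(x)}$. For an entire curve in such a leaf, $x$ must omit $0,1,\infty$, since $w$ is meromorphic. This is impossible, so $\operatorname{ECL}$ is the union of the five lines. However, the graphs violate (b).

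## 4. A characterization of Kobayashi hyperbolicity

*Proof of Theorem 0.5.* If every admissible $Z$ is of general type along $W$, Theorem 3.2 holds with $Y=\emptyset$. Brody's criterion [Dem95] then gives hyperbolicity.

Conversely, let $(X,V)$ be hyperbolic. By [MU26, Corollary 26], it has nondegenerate negative $k$-jet curvature in the sense of [Dem95] for all large $k$. This means that $\mathcal O_{X_k}(1)$ has a metric with quasi-plurisubharmonic weights, locally bounded off the vertical divisors, whose curvature current is at least a hermitian form along $V_k$.

This inequality restricts to each $V_k$-curve not contained in the vertical divisors. Indeed, near an immersed point, extend the velocity to a holomorphic section of $V_k$ and straighten it to $\partial/\partial z_1$. Convolution in these coordinates preserves the lower bound on $\partial_1\bar\partial_1$ of the weight, and the convolutions converge to the weight in $L^1_{\rm loc}$ on the curve. At the isolated critical points, the restricted curvature has nonnegative mass.

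An admissible $Z$ is not contained in a vertical divisor. Pulling the metric back to a model of a high prolongation of $Z$ therefore gives 2.4(ii). ∎

## 5. A Bloch principle on affine open sets

We now prove Theorem 0.4. For each dominant admissible $Z$, Corollary 2.5 gives a model $M$ and a nonzero section
$$\sigma\in H^0\Bigl(M,\sum m_i\tau_i-q\pi^*A\Bigr),\qquad q>0 .$$
Choose $\Sigma_Z$ as in Section 3, with $E=\{\sigma=0\}$. By Proposition 1.2, there is an algebraic subset $Y\subsetneq X$, containing $\operatorname{Sing}V$, such that every differential point outside $Y$ is regular for one of these $Z$. The set $Y$ does not depend on $U$.

Embed $U$ in $\mathbb C^N$ and suppose that the theorem fails. After rescaling the discs, we obtain $V$-curves $f_n:\{|z|<R_n\}\to U$ with
$$R_n\to\infty,\qquad f_n(0)\to p\in U\smallsetminus Y,\qquad \max_{|z|\le1}|f_n-f_n(0)|=1 .$$
All limits are taken along a fixed free ultrafilter, and $a_n\ll b_n$ means $a_n/b_n\to0$.

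**Step 1: a limiting differential point.** The function
$$\mu_n(r)=\log\max_{|z|\le r}|f_n-f_n(0)|$$
is convex in $\log r$ and vanishes at $1$. For $r,c\ge1$ it satisfies $\mu_n(r)\ge\log r$ and $\mu_n(r^c)\ge c\,\mu_n(r)$.

Let $\mathcal P$ be the ring of differential polynomials in the coordinates $x_1,\dots,x_N$. For $P\in\mathcal P$, the functions $P(f_n)$ are uniformly bounded on $|z|\le3/4$. Put
$$\nu_n(P)=1+\log^+\frac1{\max_{|z|\le1/2}|P(f_n)|}\in[1,\infty].$$
The polynomials for which $\nu_n(P)$ has at least a given order of magnitude form a vector space. Hence only finitely many orders occur on each finite-dimensional subspace of $\mathcal P$, and only countably many occur in all.

For one $P$ of each order, let $\rho_n(P)\in[2,R_n/2]$ be the radius where $\mu_n=\nu_n(P)$, or the appropriate endpoint if there is none. Choose $\kappa\in(0,1)$ different from all the limits of $\log\log\rho_n(P)/\log\log R_n$. Define
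$$\log r_n=(\log R_n)^\kappa,\qquad B=B_n=\mu_n(r_n^2).$$
Each ratio $\log r_n/\log\rho_n(P)$ tends to $0$ or $\infty$. By convexity, $\mu_n(2)\ll\mu_n(r_n)$, and every $P\in\mathcal P$ satisfies
$$\nu_n(P)\ll\mu_n(r_n)\qquad\text{or}\qquad\nu_n(P)\gg B .$$

Let $\mathfrak p$ be the set of polynomials of the second kind. It is an ideal, and it is stable under differentiation by the three circles theorem and Cauchy's estimates. It is prime, because Harnack's inequality bounds the mean of $-\log|P(f_n)|$ on $|z|\le1/2$ by $O(\nu_n(P))$. The three circles theorem, with radii $1/2$ and $r_n^2/2$, also shows that
$$B^{-1}\log\max_{|z|\le40r_n}|P(f_n)|\longrightarrow-\infty\qquad(P\in\mathfrak p).\tag{5.0.1}$$

Let $\mathbb K$ be the fraction field of $\mathcal P/\mathfrak p$, and let $x=(x_1,\dots,x_N)\in\mathbb K^N$. The equations of $U$ and of $V$ lie in $\mathfrak p$. Since $\mu_n(1/2)\ge-\mu_n(2)$, some $x_j'$ does not lie in $\mathfrak p$. Nor does any polynomial in $x$ which is nonzero at $p$. Thus $x$ is a differential point whose Zariski closure contains $p$. It is therefore regular for some $Z$, and it lifts to a point $y\in M(\mathbb K)$.

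**Step 2: an algebraic identity.** Write $x_j=s_j/s_0$ with $s_j\in H^0(X,eqA)$ and $s_0(p)\ne0$, and put $x_0=1$. Evaluate the sections $\sigma^es_j$ of $\sum em_i\tau_i$ on the derivative of $y$. This gives elements $x_ju\in\mathbb K$, where $u\ne0$. Write $u=P_0/P_1$ with $P_0,P_1\in\mathcal P\smallsetminus\mathfrak p$.

Embed $M$ in a projective space and write $y=[G_0:\dots:G_J]$ with $G_i\in\mathcal P$. In general coordinates, no $G_i$ or $G_i+G_l$ lies in $\mathfrak p$. On an affine chart of $M$, a section of a product of tautological bundles is represented by a tensor in $\Omega_M$. Hence there are polynomials $Q_{ij}$ such that
$$x_ju=Q_{ij}\bigl((G_l/G_i)_l,\ ((G_l/G_i)')_l\bigr)\quad\text{in }\mathbb K.\tag{5.0.2}$$

Let $\Pi\notin\mathfrak p$ be the product of $P_0$, $P_1$, the $G_i$ and the $G_i+G_l$. From now on these expressions, and $u$, are evaluated on $f_n$. Put $g=[G_0:\dots:G_J]$.

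**Step 3: estimates on a circle.** Choose $z_n$ where $|\Pi|$ is largest on $|z|\le1/2$, and use the variable $\zeta=(z-z_n)/4r_n$. Every factor $h$ of $\Pi$ satisfies $\bigl|\log|h|\bigr|\ll\mu_n(r_n)$ at $\zeta=0$, and $\log|h|\le CB$ on $|\zeta|\le8$.

By Jensen's formula, $\Pi$ has $O(B)$ zeros $a$ in $|\zeta|<4$, counted with multiplicity. Put
$$\Psi(\zeta)=\sum_a\log\frac8{|\zeta-a|},\qquad\delta(\zeta)=\min\bigl(1,\min_a|\zeta-a|\bigr).$$
Dividing out the zeros and applying Harnack's inequality, we get on $|\zeta|\le2$
$$-\Psi-CB\le\log|h|\le CB,\qquad\|g'\|\le C\sum_i|G_i'/G_i|\le CB/\delta.\tag{5.0.3}$$
Derivatives are now taken in $\zeta$; they dominate the derivatives in $z$.

Let $T_n(t)$ be the mean of $\log^+|f_n|$ on $|\zeta|=t$. For $1\le t\le3$, Poisson's formula gives $\mu_n(r_n)/C\le T_n(t)\le CB$. We can choose $t\in[1,2]$ such that, with $T=T_n(t)$,
$$\Psi\le CB\ \text{ on }|\zeta|=t,\qquad T_n(t+1/T)\le2T .$$
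Indeed, the first condition fails on a set of measure at most $1/3$ for large $C$, as one sees by integrating $\sum_a\log(8/|t-|a||)$. The second fails on a set of measure $o(1)$, by Borel's lemma.

By the logarithmic derivative lemma, each derivative of $f_n$, and hence each factor $h$, has characteristic $O(T)$ at radius $t+1/(2T)$. A second application shows that $\log^+\|g'\|$ has mean $o(T)$ on $|\zeta|=t$.

Let $\gamma(\cdot,a)$ be the Green function of $|\zeta|<t$, taken to be zero if $|a|\ge t$, and put $\Gamma=\sum_a\gamma(\cdot,a)$. Jensen's formula gives $\Gamma(0)\le CT$. Each function $\log(8/|\zeta-a|)-\gamma(\zeta,a)$ is positive and harmonic in this disc. Their sum $\Psi-\Gamma$ is at most $CB$, by the maximum principle.

The difference of the two sides of (5.0.2) has numerator in $\mathfrak p$, and its denominator is a monomial in $P_1$ and $G_i$. By (5.0.1) and (5.0.3), it tends to zero uniformly where $\Psi\le\Lambda B$, for any fixed $\Lambda$. Choosing $i$ with $|G_i|$ largest, we find an integer $d$ such that
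$$\log|u|+\log^+|f_n|\le d\log^+\|g'\|+C\qquad\text{where }|\zeta|\le2,\ \Psi\le\Lambda B.\tag{5.0.4}$$

Let $\mathcal H$ be the harmonic function on $|\zeta|<t$ with boundary values $\log|u|$. Then
$$|\mathcal H|\le CB,\qquad\mathcal H(0)\le-T+o(T),\qquad\log|u(0)|=o(T).\tag{5.0.5}$$
If $u$ were holomorphic, this would be a contradiction. But (5.0.2) holds only approximately along $f_n$, so $u$ may have poles. We show that their effect is negligible.

**Step 4: clusters of zeros.** Fix a small $\varepsilon>0$. Consider the levels
$$s=(20/\varepsilon)^j\Lambda_0B,\qquad1\le j\le\lceil4/\varepsilon^2\rceil,$$
with $\Lambda_0$ so large that all the terms $CB$ above are at most $\varepsilon s$. Call a zero $a$ *bad for $s$* if both of the following hold:

- at most $4/\varepsilon$ zeros lie within $e^{-\varepsilon s/2}$ of $a$;
- some zero lies at a distance from $a$ between $e^{-8s}$ and $e^{-\varepsilon s/2}$.

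These ranges of distances are disjoint for different levels. Looking at the smallest level for which $a$ is bad, we see that $a$ is bad for at most $4/\varepsilon$ levels. So for some level $s$, the Green potential $\Gamma_{\rm bad}$ of the bad zeros satisfies
$$\Gamma_{\rm bad}(0)\le\varepsilon\,\Gamma(0).$$
Fix this level. We claim that
$$\log^+\|g'\|\le2\varepsilon s+\Gamma_{\rm bad}\qquad\text{on }\{\Gamma=s\}.\tag{5.0.6}$$

At a point $\zeta$ of this set we have $\Psi\le2s$, and so $\delta\ge e^{-2s}$. By (5.0.3), $\log^+\|g'\|\le\log(1/\delta)+\varepsilon s$. This settles the case $\delta\ge e^{-\varepsilon s}$.

Otherwise let $a$ be a nearest zero. Every zero within $e^{-\varepsilon s/2}$ of $a$ contributes at least $\varepsilon s/2$ to $\Psi(\zeta)$, so there are at most $4/\varepsilon$ of them. If $a$ is bad, the claim follows from $\log(1/\delta)\le\gamma(\zeta,a)+CB$.

If $a$ is not bad, the annulus $e^{-8s}<|w-a|<e^{-\varepsilon s/2}$ contains no zero of $\Pi$. Choose $i$ with $|G_i(\zeta)|$ largest. Each ratio $\chi=G_l/G_i$ omits $0,-1,\infty$ on the annulus, and $|\chi(\zeta)|\le1$.

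Shrink the annulus at both ends by a large absolute factor. By the Schwarz lemma, $\chi$ maps the two new boundary circles into two small spherical discs. The number of preimages of a value is constant on the connected complement of these discs. That number is zero, since the complement contains an omitted value. The image of the smaller annulus is therefore a connected subset of the union of the two discs, and so $|\chi|\le2$ there. Cauchy's formula gives
$$|\chi'(\zeta)|\le C\bigl(e^{\varepsilon s/2}+e^{-8s}/\delta^2\bigr)\le Ce^{\varepsilon s/2}.$$
This proves (5.0.6).

Now consider
$$v=\log|u|-\mathcal H-(2d+2)\varepsilon\,\Gamma-d\,\Gamma_{\rm bad}.$$
It is harmonic on $\{|\zeta|<t,\ \Gamma<s\}$, an open set containing $0$. It vanishes on $|\zeta|=t$, and it is nonpositive on $\{\Gamma=s\}$ by (5.0.4)–(5.0.6). Hence $v(0)\le0$, which gives
$$T\le(3d+2)\,\varepsilon\,CT+o(T).$$
Here $C$ and $d$ do not depend on $\varepsilon$, and $T\to\infty$. This is a contradiction for small $\varepsilon$, and Theorem 0.4 is proved. ∎

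**5.1. Remark.** The affine hypothesis matters in (5.0.4), where the term $\log^+|f_n|$ is nonnegative and can be dropped on $\{\Gamma=s\}$. For discs in $X$ one must use homogeneous coordinates, whose norm can be extremely small there. We have not been able to exclude that almost all the area of the discs lies in $\{\Gamma>s\}$.
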